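\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F_2}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\ncdf}{\mathsf N}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\col}{col}
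\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{The quantum chromatic gap at bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Ciardo and Mottet recently showed that graphs of quantum chromatic number $3$ can have arbitrarily large chromatic number. We determine how fast this gap grows with the maximum degree $\Delta$. For every $k\geq3$, there are quantum $k$-colourable graphs, of arbitrarily large girth, that need
$\Omega\bigl(\Delta^{1-2/k}(\log\Delta)^{1/k}\bigr)$
classical colours. The bound holds for the fractional chromatic number, and for that parameter it is optimal up to a constant factor. In particular, three colours can suffice for entangled players when classical players need more than $\Delta^{1/3}$.

The proof goes through unique games. We apply the recent Unique Games reduction of OpenAI to a stretched magic square, and obtain a game of small classical value with a nearly perfect, locally commuting quantum strategy. We then compose it with a circle-valued long code that leaves a little slack on every edge, at almost no spectral cost. After random sparsification, the errors of the strategy are rare along every long path, whatever the measurement outcomes. A local shortest-path computation uses the slack to remove all of them.
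\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Separated parties who share entanglement can coordinate in ways that shared randomness does not allow~\cite{Bell}. The \emph{colouring game} gives a combinatorial measure of this advantage. Two players each receive a vertex of a graph $G$ and reply with one of $k$ colours. Equal vertices must get equal colours, and adjacent vertices distinct ones. Classical players can always win exactly when $k\geq\chi(G)$. The least $k$ for which entangled players can always win is the \emph{quantum chromatic number} $\chi_q(G)$~\cite{CMNSW}.

\paragraph{The quantum chromatic gap.}
For a long time, the known separations had $\chi$ exponential in $\chi_q$~\cite{BCT,Lalonde}. Ciardo~\cite{Ciardo} reduced the existence of an unbounded separation to a pseudo-telepathy version of the $d$-to-$1$ conjecture. Building on~\cite{FMW}, Ciardo and Mottet proved that conjecture for $d\geq4$ and obtained the following.

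\begin{theorem}[{\cite[Theorem~1.4]{CM}}]\label{thm:CM}
The chromatic number is unbounded on the class of graphs with $\chi_q=3$.
\end{theorem}

Their theorem comes with no rate of growth. Moreover, the proof reaches three colours by iterating the line-digraph construction. Each iteration replaces the chromatic number by roughly its logarithm, and the output always has fractional chromatic number $\chi_f\leq4$.

\paragraph{The semidefinite bound.}
There is a natural limit on the gap. A quantum $k$-colouring yields a vector $k$-colouring~\cite{MR}. The Gaussian rounding of Karger, Motwani, and Sudan~\cite{KMS}, as refined by Halperin, Nathaniel, and Zwick~\cite{HNZ}, then bounds $\chi_f$ by a constant multiple of
\[
\mathsf B_k(\Delta)=\Delta^{1-2/k}(\log\Delta)^{1/k},
\]
where $\Delta$ is the maximum degree. Feige, Langberg, and Schechtman~\cite{FLS} showed that the exponent $1-2/k$ is optimal for vector colourings. A perfect quantum colouring is much more rigid than a vector colouring, as it imposes exact operator identities on every edge. One may therefore expect it to admit a better rounding.

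\paragraph{Our results.}
We show that it does not, even for $k=3$. Following~\cite{Ciardo}, call a quantum colouring \emph{$g$-compatible} if the measurements of any two vertices at distance at most $g$ commute.

\begin{theorem}\label{thm:main}
For every $k\geq3$ there are $c_k,C_k>0$ such that the following hold for all large enough $\Delta$.
\begin{enumerate}[label=(\roman*),nosep]
\item For every $g\in\N$, there is a graph $G$ of maximum degree at most $\Delta$ and girth larger than $g$ that has a $g$-compatible quantum $k$-colouring and satisfies
\[
\chi(G)\geq\chi_f(G)\geq|V(G)|/\alpha(G)\geq c_k\,\mathsf B_k(\Delta).
\]
\item Every graph $G$ of maximum degree at most $\Delta$ with $\chi_q(G)\leq k$ has $\chi_f(G)\leq C_k\,\mathsf B_k(\Delta)$.
\end{enumerate}
\end{theorem}

Part~(ii) is the known bound just described, and our contribution is part~(i). Since quantum $2$-colourable graphs are bipartite~\cite{CMNSW}, we obtain the following strengthening of Theorem~\ref{thm:CM}.

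\begin{corollary}
There are graphs of maximum degree at most $\Delta$ and arbitrarily large girth with $\chi_q=3$ and $\chi\geq\chi_f=\Omega\bigl((\Delta\log\Delta)^{1/3}\bigr)$. The bound on $\chi_f$ is optimal up to a constant factor.
\end{corollary}

\paragraph{Proof ideas.}
Sharp Gaussian bounds are usually obtained by composing a unique game with a long code. Here this route seems closed: we need a \emph{perfect} quantum colouring, and a unique game with a perfect quantum strategy is classically satisfiable. We take the route anyway, and correct the errors at the end. Table~\ref{tab:steps} lists the steps.

Nearly perfect quantum strategies for unique games of small value are known~\cite{KV,KRT}, but we need two further features. The measurements must commute up to a large distance, and errors must be unlikely conditionally on \emph{every} measurement outcome. We get the first from the stretched magic square of~\cite{CM}. We get the second by observing that the encoding in OpenAI's proof of the Unique Games Conjecture~\cite{UGC} is stable at every input, and not just on average. The encoding and the architecture of the soundness proof for the game are due to~\cite{UGC}. We give both in full, because we need these modified forms.

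The remaining steps turn an imperfect strategy into a perfect one. We view colours as arcs of a circle, and design a noise operator whose steps are strictly admissible but whose least eigenvalue is almost that of the clique $K_k$. We then sample a sparse graph, as in~\cite{Erdos,FLS}, in which the slack outweighs the errors along every long path. Finally, a local version of the potential argument behind Minty's theorem~\cite{Minty} removes the errors. Local commutativity lets the players carry out this computation on their measurement outcomes.

The hardness of finding large independent sets in $3$-colourable graphs was recently proved in~\cite{ThreeCol}. As we recall it, that reduction also uses circle-valued words. None of its results is needed here.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
&\textbf{Transformation}&\textbf{Classical soundness}&\textbf{Quantum completeness}\\
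\midrule
(i)&stretched magic square~\cite{CM}&$\sat<1$&perfect, locally commuting\\
(ii)&unique game (Sections~\ref{sec:encoding},~\ref{sec:game})&$\sat\leq\delta$&error $\epsilon$ at every outcome\\
(iii)&circle code (Section~\ref{sec:circle})&Gaussian edge density&slack on error-free edges\\
(iv)&sparsification (Section~\ref{sec:sparse})&no large independent set&few errors on long paths\\
(v)&repair (Section~\ref{sec:repair})&graph unchanged&perfect $k$-colouring\\
\bottomrule
\end{tabular}
\caption{The steps in the proof of Theorem~\ref{thm:main}(i).}\label{tab:steps}
\end{table}

\section{Overview of the results and techniques}\label{sec:overview}

This section states the intermediate results and derives Theorem~\ref{thm:main}(i) from them. Their proofs, and the background they use, are in Sections~\ref{sec:prelim}--\ref{sec:repair}.

Fix $k\geq3$. Let $\ncdf$ be the standard normal distribution function. For $m\in(0,1]$, let $\Gamma_\rho(m)$ be the probability that two standard Gaussians of correlation $-\rho$ are both at most $\ncdf^{-1}(m)$, and put $\Gamma_\rho(0)=0$. We write $\Gamma=\Gamma_{1/(k-1)}$ and $\psi(m)=\Gamma(m)/m$. By Lemma~\ref{lem:estimates},
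\begin{equation}\label{eq:inverse}
\psi(m)\asymp1/\Delta\quad\Longrightarrow\quad1/m\asymp\mathsf B_k(\Delta),
\end{equation}
where $\asymp$ hides positive factors depending only on $k$.

\subsection{Unique games with locally classical strategies}

An \emph{encoding} consists of finite binary vector spaces $K\leq\cV$ and a map $C\colon\cV\to K$ with $C(y+s)=C(y)+s$ for all $y\in\cV$ and $s\in K$.

\begin{definition}
A \emph{game} $\Phi$ over an encoding is a random \emph{constraint} $(z,q,s,D)$ with finite support and rational probabilities. Here $z$ and $q$ belong to disjoint sets of \emph{left} and \emph{right} variables, $s\in K$, and $D$ is a subspace of $\cV$. The value $\sat(\Phi)$ is the maximum of $\Pr[a(q)=a(z)+s]$ over all labellings $a$ of the variables by elements of $K$.

A \emph{latent assignment} gives each variable a projection-valued measurement (PVM) with outcomes in $\cV$, on a common finite-dimensional space, so that for every constraint
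\[
P_{z,y}P_{q,y'}=O\qquad\text{unless }y'\in y+s+D.
\]
It is \emph{$R$-compatible} if the PVMs of variables linked by a chain of at most $R$ constraints commute.
\end{definition}

\begin{theorem}\label{thm:game}
For every $\delta>0$ there is $h\in\N$ with the following property. For every $\epsilon>0$ there is an encoding $(\cV,K,C)$ such that, for every $R\in\N$, some game $\Phi$ over it satisfies:
\begin{enumerate}[label=(\roman*),nosep]
\item $\sat(\Phi)\leq\delta$;
\item $\dim D\leq h$ always, $D$ is independent of $z$, and $D$ is independent of $q$;
\item $\Pr[C\text{ is not constant on }y+D]\leq\epsilon$ for every $y\in\cV$;
\item $\Phi$ has an $R$-compatible latent assignment.
\end{enumerate}
\end{theorem}

Applying $C$ to the outcomes gives an $R$-compatible strategy of value at least $1-\epsilon$ for the underlying unique game. The order of the quantifiers will matter: $h$ is fixed before $\epsilon$, and $\cV$ before $R$.

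\subsection{A long code on the circle}

Let $\Omega=\frac1L\Z/\Z$, and let $\sigma$ be a symmetric distribution on $\Omega$. We define a weighted graph $\cG(\Phi,\sigma)$. Its vertices, called \emph{types}, are the pairs $(q,x)$ with $q$ a right variable and $x\in\Omega^K$. A random edge is drawn as follows.
\begin{enumerate}[nosep]
\item Draw $z$, and then two independent constraints $(z,q,s,D)$ and $(z,q',s',D')$ given $z$.
\item Draw $x_0\in\Omega^K$ uniformly. Obtain $x_0'$ by adding an independent sample of $\sigma$ to each entry.
\item Join $(q,x)$ to $(q',x')$, where $x(b+s)=x_0(b)$ and $x'(b+s')=x_0'(b)$ for $b\in K$.
\end{enumerate}
An edge remembers its two constraints. The law of the edge is symmetric, and we write $\pi$ for the law of an endpoint.

\begin{proposition}\label{prop:circle}
For every $\xi>0$ there are $L\in\N$, $\delta>0$, and a symmetric distribution $\sigma$ on $\Omega$, supported in $[\frac1k+\frac1L,\,1-\frac1k-\frac1L]$, with the following property. If $\sat(\Phi)\leq\delta$, then every set $S$ of types contains both endpoints of a random edge with probability at least $\Gamma(\pi(S))-\xi$.
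\end{proposition}

\subsection{Sparsification}

A walk of length $n$ in $\cG(\Phi,\sigma)$ passes through $2n$ constraints, with data $(s_i,D_i)$ for $i\in[2n]$. A \emph{trace} of the walk is a sequence $y_0,\dots,y_{2n}\in\cV$ with $y_i\in y_{i-1}+s_i+D_i$ for all $i$. An edge is \emph{faulty} for the trace if $C(y_i)\neq C(y_{i-1})+s_i$ at one of its two steps. The walk is \emph{bad} if \emph{some} trace has at least $n/L$ faulty edges.

\begin{lemma}\label{lem:bad}
If $\Phi$ satisfies (ii) and (iii) of Theorem~\ref{thm:game}, then the stationary random walk of length $n$ is bad with probability at most $|\cV|\,(4^{h+1}\epsilon^{1/L})^n$.
\end{lemma}

\begin{proposition}\label{prop:sparse}
There is $b_k>0$ with the following property. Let $t,n,g\in\N$ and $\mu\in(0,1]$ satisfy $t\psi(\mu)\geq b_k$. Suppose that
\begin{itemize}[nosep]
\item every set of types of measure $m\geq\mu/3$ contains a random edge with probability at least $\Gamma(m)/2$;
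\item the stationary walk of length $n$ is bad with probability at most $(2t)^{-n}/100$.
\end{itemize}
Then there is a graph $G$, whose vertices are labelled by types and whose edges are labelled by corresponding edges of $\cG(\Phi,\sigma)$, such that $G$ has maximum degree at most $8t$, girth larger than $g$, no bad path of length $n$, and $\alpha(G)\leq2\mu|V(G)|$.
\end{proposition}

\subsection{Repairing a colouring}

Let $\eta\in(0,\frac12]$, and let $\varphi$ map vertices of a graph to $\R/\Z$. An edge $uv$ is \emph{$\eta$-safe} if $\varphi(v)-\varphi(u)\in[\frac1k+\eta,\,1-\frac1k-\eta]$.

\begin{lemma}\label{lem:repair}
Let $G$ have girth larger than $n$. There is a rule that computes a colour $\col_\varphi(v)\in[k]$ from the values of $\varphi$ within distance $n$ of $v$, and has the following property. If $vw$ is an edge, and every path of length $n$ starting at $v$ or $w$ has fewer than $\eta n$ edges that are not $\eta$-safe, then $\col_\varphi(v)\neq\col_\varphi(w)$.
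\end{lemma}

\subsection{The gap meets the semidefinite bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $t=\lfloor\Delta/8\rfloor$, and choose $\mu$ with $t\psi(\mu)=b_k$. By~\eqref{eq:inverse}, $1/\mu\asymp\mathsf B_k(\Delta)$. We make the following choices, in order.
\begin{enumerate}[nosep]
\item Take $L,\delta,\sigma$ from Proposition~\ref{prop:circle} with $\xi=\Gamma(\mu/3)/2$.
\item Take $h$ from Theorem~\ref{thm:game}, and $\epsilon$ with $2t\cdot4^{h+1}\epsilon^{1/L}\leq\frac12$.
\item Take the encoding from Theorem~\ref{thm:game}, and $n$ with $2^n\geq100|\cV|$.
\item Take $\Phi$ from Theorem~\ref{thm:game} with $R=4n+2g+6$.
\end{enumerate}
By Proposition~\ref{prop:circle} and Lemma~\ref{lem:bad}, the hypotheses of Proposition~\ref{prop:sparse} hold. We obtain a graph $G$ of maximum degree at most $\Delta$ and girth larger than $\max\{g,n\}$, with no bad path of length $n$ and with $|V(G)|/\alpha(G)\geq1/(2\mu)$.

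It remains to colour $G$. Write $(q_u,x_u)$ for the type of a vertex $u$. On question $v$, a player measures $P_{q_u}$ for all $u$ within distance $n$ of $v$. These PVMs commute. From the outcomes $y_u$, the player computes $\varphi(u)=x_u(C(y_u))$ and answers $\col_\varphi(v)$. This defines a PVM $\{Q_{v,a}\}_{a\in[k]}$. If two vertices are at distance at most $g$, all the PVMs used for them commute, by the choice of $R$. Hence $Q$ is $g$-compatible.

Let $vw$ be an edge. Consider the PVMs of all vertices within distance $n+1$ of $v$, together with those of the left variables of the edges joining these vertices. They commute, so they form a joint PVM. Fix a joint outcome whose projector is nonzero. By the definition of a latent assignment, this outcome gives a trace of every path in the ball. Suppose that an edge is not faulty, and let $b=C(y_z)$, where $y_z$ is the outcome at its left variable. Then the values of $\varphi$ at its endpoints are $x(b+s)=x_0(b)$ and $x'(b+s')=x_0'(b)$. Their difference lies in the support of $\sigma$, so the edge is $(1/L)$-safe. As $G$ has no bad path of length $n$, Lemma~\ref{lem:repair} gives $\col_\varphi(v)\neq\col_\varphi(w)$. Both $Q_v$ and $Q_w$ are obtained by post-processing the joint PVM. Therefore $Q_{v,a}Q_{w,a}=O$ for every $a\in[k]$.
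\end{proof}

\section{Conclusion and open problems}

In terms of the maximum degree, perfect quantum colourability guarantees no larger independent sets than Gaussian rounding does. This remains true if the graph is locally a tree and the strategy is locally classical.

The result has two limitations. First, our graphs and Hilbert spaces are enormous, and the proof gives no useful bound in terms of the number $N$ of vertices. We do not know whether a graph with $\chi_q=3$ can have $\chi\geq N^{\Omega(1)}$. Second, the matching upper bound is stated for $\chi_f$. The standard covering argument transfers it to $\chi$ at the cost of a factor $1+\log N$.

It would also be interesting to replace $K_k$ by an arbitrary non-bipartite graph $H$. Does the vector chromatic number of $H$ determine the optimal exponent for graphs with a quantum homomorphism to $H$? Our way of creating slack relies on the circle, and does not seem to extend.

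\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, and Hilbert spaces are finite-dimensional. A PVM is a finite family of projectors summing to the identity. Its \emph{minor} along a map is obtained by adding up the projectors over each fibre. Minors of one PVM commute. A \emph{quantum $k$-colouring} of $G$ consists of PVMs $\{Q_{v,a}\}_{a\in[k]}$ with $Q_{u,a}Q_{v,a}=O$ for all edges $uv$ and all $a$. We write $\alpha(G)$ for the independence number. The fractional chromatic number $\chi_f(G)$ is the least $c$ such that some random independent set contains every vertex with probability at least $1/c$.

\subsection{The stretched magic square}

Consider a system of linear equations over $\F$, each in three distinct variables. For an equation $u$, let $A_u$ be its affine plane of solutions. For a variable $x$, let $A_x=\F$. In the associated game $\Psi$, one player receives a uniformly random equation $u$ and the other a uniformly random variable $x$ of $u$. They answer in $A_u$ and $A_x$, and win if the answers agree. Distances refer to the incidence graph of the system.

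\begin{theorem}[{\cite[Proposition~2.1 and Lemma~4.3]{CM}}]\label{thm:stretched}
For every $R$ there is such a system with $\sat(\Psi)<1$ and with PVMs $M_w$ on $\mathbb C^4$, where $M_w$ has outcomes in $A_w$ for each equation or variable $w$, such that:
\begin{itemize}[nosep]
\item if $x$ occurs in $u$, then $M_x$ is the minor of $M_u$ along the projection $A_u\to A_x$;
\item $M_w$ and $M_{w'}$ commute whenever $w$ and $w'$ are at distance at most $R$.
\end{itemize}
\end{theorem}

By Raz's theorem~\cite{Raz}, there is then $\gamma>0$ such that the $n$-fold parallel repetition satisfies $\sat(\Psi^{\otimes n})\leq2^{-\gamma n}$ for all $n$.

\subsection{Expansion in spaces of linear maps}

Let $E$ and $K$ be finite binary spaces. A \emph{restriction of order $r$} is a coset of a subgroup $\{X\in\Hom(E,K):X|_{E'}=0,\ X(E)\subseteq K'\}$, where $\dim E'+\operatorname{codim}K'\leq r$. We use the following form of the expansion theorem of Khot, Minzer, and Safra~\cite{KhMS}.

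\begin{theorem}[Ellis, Kindler, and Lifshitz~\cite{EKL}]\label{thm:EKL}
For every $\zeta>0$ there are $r'\in\N$ and $\alpha>0$, independent of $E$ and $K$, with the following property. Let $\emptyset\neq S\subseteq\Hom(E,K)$ have density at most $\alpha$ in every restriction of order $r'$. Then $\Pr[X+X'\in S]\leq\zeta$, where $X\in S$ is uniform and $X'$ is a uniform map of rank one.
\end{theorem}

\subsection{Gaussian bounds}

Let $\Omega$ be a finite set with the uniform measure. Expand $f\colon\Omega^K\to\R$ in products of the elements of a real orthonormal basis that contains $1$. The \emph{degree} of a product is its number of nonconstant factors. Let $\Inf_b^{\leq d}(f)$ be the sum of the squared coefficients of the products of degree at most $d$ that are nonconstant in coordinate $b$. This is a convex function of $f$. For $[0,1]$-valued $f$, these influences are at most $1$ and sum to at most $d$.

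\begin{theorem}[{\cite[Theorem~3.20]{MOO}}]\label{thm:MOO}
For all $\Omega$ and $\beta,\xi\in(0,1)$ there are $d$ and $\tau>0$ with the following property. Let $f\colon\Omega^K\to[0,1]$ have $\Inf_b^{\leq d}(f)\leq\tau$ for all $b$. Multiply its degree-$j$ part by $(1-\beta)^j$, and replace the nonconstant basis functions by independent standard Gaussians. The resulting polynomial is within $L^2$-distance $\xi$ of its truncation to $[0,1]$.
\end{theorem}

\begin{theorem}[\cite{Borell}]\label{thm:Borell}
Let $f\colon\R^n\to[0,1]$ be measurable and $\rho\in(0,1)$. If $X,Y$ are standard Gaussian vectors of correlation $-\rho$, then $\E f(X)f(Y)\geq\Gamma_\rho(\E f)$.
\end{theorem}

\begin{lemma}\label{lem:estimates}
Let $A=k/(k-2)$.
\begin{enumerate}[label=(\roman*),nosep]
\item Each $\Gamma_\rho$ is increasing, convex, and $2$-Lipschitz. The function $\psi$ is continuous and increasing.
\item $\psi(m)\asymp m^A\log(e/m)^{(A-1)/2}$ on $(0,1]$. In particular, \eqref{eq:inverse} holds.
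\item There is $b_k>0$ such that $t\psi(m)\geq16\cdot2^j(j+1)$ whenever $t\psi(\mu)\geq b_k$, $j\geq0$ is an integer, and $2^j\mu/((j+1)(j+2))\leq m\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiation gives $\Gamma_\rho'(m)=2\ncdf\bigl(\sqrt{(1+\rho)/(1-\rho)}\,\ncdf^{-1}(m)\bigr)$, which proves (i). For $\rho=1/(k-1)$, the number under the root is $A$. By convexity, $\frac12\Gamma'(m/2)\leq\psi(m)\leq\Gamma'(m)$. If $m=\ncdf(-x)$ with $x\geq1$, then $m\asymp e^{-x^2/2}/x$. Hence $x^2\asymp\log(e/m)$ and $\Gamma'(m)\asymp(mx)^A/x$. This proves (ii), as $(A-1)/(2A)=1/k$.

For (iii), we may take $m=2^j\mu/((j+1)(j+2))$. Then $\log(e/\mu)\leq(j+1)\log(e/m)$. By (ii), $\psi(m)/\psi(\mu)$ is at least a constant multiple of $2^{Aj}(j+2)^{-3A}$. Since $A>1$, this is at least a constant multiple of $2^j(j+1)$.
\end{proof}

\section{An encoding that is stable at every input}\label{sec:encoding}

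The next result is the latent alphabet lemma of~\cite{UGC}, except that (a) is stated there for a uniformly random $y$. The construction and the rank argument are taken from that paper.

\begin{proposition}\label{prop:encoding}
For every $p\in(0,1)$ there is $r\in\N$ such that, for every $\ell$, there are an encoding $(\cV,K,C)$ with $\dim K=\ell$ and a rational distribution $\nu$ on $\cV$ satisfying:
\begin{enumerate}[label=(\alph*),nosep]
\item $\Pr_{c\sim\nu}[C(y+c)\neq C(y)]\leq p$ for every $y\in\cV$;
\item $\Pr_{c\sim\nu}[Yc\neq0]\geq\frac14$ for every linear map $Y$ on $\cV$ with $\rank(Y|_K)\geq r$.
\end{enumerate}
\end{proposition}

\subsection{The quadratic block}

Let $F$ be a finite field of characteristic $2$, let $B=F^3$, and let $\theta=1/(|F|^2+|F|+1)$. Subspaces are binary unless they are called lines. There are $1/\theta$ lines over $F$ in $B$.

Put $x^\#=(x_2x_3,x_3x_1,x_1x_2)$. Then $(x+a)^\#=x^\#+a^\#+x\times a$, where $\times$ is the cross product. For a line $A$, let $A^\perp$ be its orthogonal plane under the dot product. If $a,a'\in A$, then $x\times a\in A^\perp$ and $a\times a'=0$. Hence
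\[
U_A=\{(a,a^\#+w):a\in A,\ w\in A^\perp\}
\]
is a subspace of $B\times B$ of size $|B|$. The spaces $U_A$ span $B\times B$.

Call a subspace $S\leq B$ of dimension $j$ \emph{generic} if every line contains at most one nonzero element of $S$ and, for every additive map $g\colon S\to B$, at most $3j$ nonzero $z\in S$ satisfy
\begin{equation}\label{eq:aligned}
(g(z)\cdot z)^2=z_1z_2z_3.
\end{equation}

\begin{lemma}\label{lem:generic}
For fixed $j$, a uniform $j$-dimensional subspace is generic with probability tending to $1$ as $|F|\to\infty$.
\end{lemma}

\begin{proof}
Let $z(t)=(\alpha\cdot t,\beta\cdot t,\gamma\cdot t)$ for $t\in\F^j$, with $\alpha,\beta,\gamma\in F^j$ uniform. With probability tending to $1$, this map is injective, and its image is then uniform. By the Schwartz--Zippel lemma, it suffices to show that each of boundedly many ways of failing forces a fixed nonzero polynomial in $\alpha,\beta,\gamma$ to vanish. For two proportional elements $z(t)$ and $z(t')$, take $(\alpha\cdot t)(\beta\cdot t')-(\alpha\cdot t')(\beta\cdot t)$.

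Now fix $T\subseteq\F^j\setminus\{0\}$ with $|T|>3j$. The equations~\eqref{eq:aligned} for $t\in T$ form a linear system in the $3j$ squares of the coefficients of $g$. Its columns are the functions $t\mapsto t_az_i(t)^2$ on $T$. Regard $\alpha,\beta,\gamma$ as indeterminates, and let $\mathbb K$ be the subfield of squares in $\F(\alpha,\beta,\gamma)$. Let $W$ be the $\mathbb K$-span of the columns, and let $P_i$ be the $\mathbb K$-span of the monomial functions on $T$ of degrees $1,\dots,i$. Then $W\subseteq P_2$.

The right-hand side is $\sum\alpha_a\beta_b\gamma_c\,t_at_bt_c$, and the products $\alpha_a\beta_b\gamma_c$ are linearly independent over $\mathbb K$. If the system were solvable, we would therefore have $P_3\subseteq W\subseteq P_2$, and hence $P_i=W$ for all $i\geq2$. As $0\notin T$, the monomials span all functions on $T$, so $|T|\leq\dim W\leq3j$, a contradiction. Thus some combination of the equations, with polynomial coefficients, has left-hand side zero and a nonzero polynomial as its right-hand side. This is the required polynomial.
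\end{proof}

\subsection{Proof of Proposition~\ref{prop:encoding}}

Let $H_j=\sum_{i=1}^j1/i$, and choose $r$ with $H_r\geq16(1+\log(1/p))$. Choose $F$ so large that $|B|\geq2^{r+2}$ and that, in each dimension up to $r$, a uniform subspace fails to be generic with probability at most $2^{-r}/r$. Let $m=\lceil\log(1/p)/\theta\rceil$.

\paragraph{The construction.}
We define encodings $(\cV_j,B,C_j)$ and distributions $\nu_j$ for $0\leq j\leq m$. Let $\cV_0=B$, let $C_0$ be the identity, and let $\nu_0$ be uniform. Let $I$ be the set of pairs $i=(A,J)$, where $A$ is a line and $J\colon B\to U_A$ is a binary linear bijection. Define a surjection $\Sigma\colon B^I\to B\times B$ by $\Sigma(b)=\sum_{i=(A,J)}Jb_i$.

Put $\cV_{j+1}=\cV_j^I/\ker\Sigma$. This space contains $B^I/\ker\Sigma\cong B\times B$, and we identify $B$ with $0\times B$. For $y=(y_i)_{i\in I}$, let
\[
C_{j+1}(y)=x'+x^\#,\qquad\text{where }(x,x')=\Sigma\bigl((C_j(y_i))_{i\in I}\bigr).
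\]
Since $C_j$ commutes with translations by $B$, the map $C_{j+1}$ is well defined and does so too. To sample $\nu_{j+1}$, place a sample of $\nu_j$ in a uniformly random slot $i$ and zero elsewhere.

Finally, let $K=\F^\ell$ and $I'=\Hom(B,K)$, and define $\Sigma'\colon B^{I'}\to K$ by $\Sigma'(b)=\sum_JJb_J$. Put $\cV=\cV_m^{I'}/\ker\Sigma'$, which contains $K$, and $C(y)=\sum_JJC_m(y_J)$. To sample $\nu$, place a sample of $\nu_m$ in a uniformly random slot.

\paragraph{Stability.}
We claim that the law of $e_j=C_j(y+c)+C_j(y)$, for $c\sim\nu_j$, does not depend on $y$, and that $\Pr[e_j\neq0]\leq(1-\theta)^j$. This is clear for $j=0$.

At level $j+1$, condition on the line $A$ of the chosen slot. The change $e_j$ in that slot has the same law whatever the input in the slot, so it is independent of $J$. Given $e_j\neq0$, the vector $Je_j=(a,a^\#+w)$ is therefore uniform in $U_A\setminus\{0\}$. The output changes by $e_{j+1}=w+x\times a$. For every $x$, the map $(a,w)\mapsto(a,w+x\times a)$ permutes the nonzero elements of $A\times A^\perp$. So $e_{j+1}$ is distributed as the second component of a uniform nonzero element of $A\times A^\perp$. This law does not depend on $y$, and it gives $0$ with probability $(|F|-1)/(|F|^3-1)=\theta$. If $e_j=0$, then $e_{j+1}=0$. This proves the claim, and (a) follows because $(1-\theta)^m\leq p$.

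\paragraph{Detection.}
Identify $B^*$ with $B$ through the form $\Tr(z\cdot x)$, where $\Tr\colon F\to\F$ is the trace. Choose $r$ linear functionals that factor through $Y$ and are independent on $K$. We pull their span back along the random slots chosen by $\nu$. At each level, we keep a subspace of the pulled-back functionals that restricts bijectively onto the space $S\leq B^*$ of all their restrictions to $B$. After the first pullback, $\dim S=r$ with probability at least $1-2^r/|B|\geq\frac34$. Condition on this event. Then $S$ is uniform.

Consider a later step, with $\dim S=j$. On $B\times B$, our functionals have the form $(x,x')\mapsto\Tr(g(z)\cdot x+z\cdot x')$, with $z\in S$ and $g$ additive. Let $z\neq0$. Vanishing on $0\times A^\perp$ forces $A=Fz$. At $(tz,(tz)^\#)$, the value is $\Tr\bigl(t^2((g(z)\cdot z)^2+z_1z_2z_3)\bigr)$. So the functional vanishes on $U_A$ exactly when $A=Fz$ and~\eqref{eq:aligned} holds.

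Let $j'$ be the dimension of the next space. If $S$ is generic, then $j'\geq j-1$ and $\Pr[j'<j]\leq3j\theta$, so $\E[H_j-H_{j'}]\leq3\theta$. In every case, $\Pr[j'<j]\leq2^r\theta$ and $H_j-H_{j'}\leq r$. Since $J$ is uniform, the next space is again uniform given its dimension. By the choice of $F$, the expected decrease of $H_{\dim S}$ is thus at most $4\theta$ per level. The dimension reaches $0$ with probability at most $4m\theta/H_r\leq\frac14$. At level $0$, a nonzero functional takes the value $1$ on $\nu_0$ with probability $\frac12$. Altogether, $\Pr[Yc\neq0]\geq\frac34\cdot\frac34\cdot\frac12\geq\frac14$.\qed

\section{The unique game}\label{sec:game}

We now prove Theorem~\ref{thm:game}. We may assume that $\delta,\epsilon<1$. The parameters are chosen as follows.
\begin{itemize}[nosep]
\item Given $\delta$, choose $h$ with $(3/4)^{2h}\leq\delta^2/2$.
\item Given $\epsilon$, take $r$ from Proposition~\ref{prop:encoding} with $p=2^{-h}\epsilon$. Put $\eta_0=\delta^22^{-r-1}$ and $\zeta=\eta_0^2/32$, and take $r',\alpha$ from Theorem~\ref{thm:EKL}.
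\item Choose $\ell$ with $2^{-\ell}\leq\zeta/2$ and $2^{r'-\ell}\leq\alpha\eta_0/8$. This fixes $\cV,K,C,\nu$.
\item Given $R$, take $\Psi$ from Theorem~\ref{thm:stretched}, and let $n$ be large enough.
\end{itemize}

\subsection{The game and its latent assignment}

For an $n$-tuple $w$ of equations and variables, let $A_w=\prod_iA_{w_i}$, and let $\Aff(w,\cV)$ be the space of affine maps $A_w\to\cV$. Given $X\in\Aff(w,\cV)$, let $X_i$ be its linear part on the $i$-th block. Suppose that $w_i$ is an equation. Its three variables induce the three nonzero functionals on the direction plane of $A_{w_i}$. So $X_i$ factors through three, one, or none of them, according as its rank is $0$, $1$, or $2$.

The random \emph{reduction} $\red(w,X)$ is defined as follows. Independently for each equation $w_i$ with $\rank X_i\leq1$, replace $w_i$ by a uniformly random variable through which $X_i$ factors. Output the new tuple $w'$, together with $X$ regarded as a map on $A_{w'}$.

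The right variables of $\Phi$ are all pairs $(w,X)$. The left variables are separate copies of the pairs $(U,X)$ in which $U$ consists of equations. To draw a constraint, choose $U$ and $X\in\Aff(U,\cV)$ uniformly. Independently choose $c_1,\dots,c_h\sim\nu$, uniform $\tau_1,\dots,\tau_h\in\Aff(U,\F)$, and a uniform $s\in K$. The constraint is $(z,q,s,D)$, where
\[
z=(U,X),\qquad q=\red\Bigl(U,\,X+\sum_jc_j\tau_j+s\Bigr),\qquad D=\operatorname{span}(c_1,\dots,c_h).
\]

Given the $c_j$, the argument of $\red$ is distributed as $(U,X)$. This proves (ii). Every nonempty subset sum of the $c_j$ is a shorter subset sum plus an independent sample of $\nu$. Proposition~\ref{prop:encoding}(a) and a union bound over the subsets therefore give (iii).

For (iv), let $P_{(w,X)}$ be the minor of $\bigotimes_iM_{w_i}$ along $X$. For a constraint as above, $P_z$ and $P_q$ are the minors of $\bigotimes_iM_{U_i}$ along $X$ and along $X+\sum_jc_j\tau_j+s$. At every point, these two maps differ by an element of $s+D$. So $P$ is a latent assignment. Across a constraint, each entry of the tuple moves by at most one step in the incidence graph. Hence $P$ is $R$-compatible.

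\subsection{Soundness}

We prove (i) by the method of~\cite{UGC}, which builds on~\cite{KS,KhMS}. Suppose that a labelling $a$ has value larger than $\delta$. Define
\[
f_w(X)=\Pr\bigl[a(\red(w,X+s))=s\bigr],
\]
where the probability is over a uniform $s\in K$ and the reduction. For $b\in K$, the number $f_w(X+b)$ is the probability that $a(\red(w,X+s))=b+s$. Hence
\begin{equation}\label{eq:sumone}
\sum_{b\in K}f_w(X+b)=1,\qquad\E f_w=1/|K|.
\end{equation}

Realise $A_w$ as the hyperplane $\{\iota=1\}$ of a vector space $\hat A_w$, where $\iota$ is a linear functional. Then $\Aff(w,\cV)=\Hom(\hat A_w,\cV)$. The characters of this group are $\chi_Y(X)=(-1)^{\tr(XY)}$, for $Y\in\Hom(\cV,\hat A_w)$. For a fixed $c$ and a uniform $\tau$, the mean of $\chi_Y(c\tau)$ is $1$ if $Yc=0$, and $0$ otherwise.

\emph{Stage 1: a rank-one test.}
Let $\mathsf T$ be the operator that averages over the noise $\sum_jc_j\tau_j$. The value of $a$ is $\E\,(\mathsf Tf_U)(X+a(U,X))$. By Cauchy--Schwarz, $|K|\,\E_U\|\mathsf Tf_U\|_2^2\geq\delta^2$, whereas $|K|\,\|f_U\|_2^2\leq1$ by~\eqref{eq:sumone}. The eigenvalue of $\mathsf T$ at $\chi_Y$ is $\Pr_c[Yc=0]^h$. By Proposition~\ref{prop:encoding}(b) and the choice of $h$,
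\[
|K|\,\E_U\sum_{\rank(Y|_K)<r}\hat f_U(Y)^2\geq\delta^2/2.
\]
Let $X^*=X+b\tau$, with $b\in K$ and $\tau$ uniform. This step has eigenvalue $2^{-\rank(Y|_K)}$ at $\chi_Y$, so $\E f_U(X)f_U(X^*)\geq\eta_0/|K|$. Let $S$ be the set of pairs $(U,X)$ with $f_U(X)\geq\eta_0/4$. Suppressing $U$ from the notation, we obtain from~\eqref{eq:sumone} that
\begin{equation}\label{eq:S}
\Pr[X\in S]\leq\frac4{\eta_0|K|},\qquad\Pr[X,X^*\in S]\geq\frac{\eta_0}{2|K|}.
\end{equation}

\emph{Stage 2: large Fourier coefficients.}
Let $K'\leq K$ have codimension at most $r'$. A \emph{$K'$-fibre} is a coset of $\Aff(U,K')$ in $\Aff(U,\cV)$. After choosing a base point, we can expand $f_U$ on a fibre in the characters indexed by $Y\in\Hom(K',\hat A_U)$. Call $Y$ \emph{odd} if $\iota\circ Y\neq0$; that is, if $\chi_Y$ is nontrivial on the constant maps. Call the fibre \emph{good} if some odd coefficient has absolute value at least $\kappa=\alpha\eta_0/(8|K|^{r'})$.

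Inside a coset of $\Aff(U,K)$, consider a restriction of order $r'$, with subspaces $E'$ and $K'$, in which $S$ has density larger than $\alpha$. We claim that the $K'$-fibre containing it is good. The mean of $f_U$ on the restriction exceeds $\alpha\eta_0/4$. This mean is a signed sum of the coefficients of those $Y$ whose image lies in $E'$, and there are at most $|K|^{r'}$ of them. The terms that are not odd add up to the mean of $f_U$ over all translates of the restriction by constants in $K'$. By~\eqref{eq:sumone}, this is at most $1/|K'|\leq\alpha\eta_0/8$. The claim follows.

Let $S'$ consist of the points of $S$ that lie in no good fibre, for any $K'$. By the claim, $S'$ has density at most $\alpha$ in every restriction of order $r'$. For large $n$, we have $\Pr[b\tau=0]\leq\zeta$, and otherwise $b\tau$ is a uniform map of rank one. Apply Theorem~\ref{thm:EKL} in every coset of $\Aff(U,K)$. With~\eqref{eq:S}, this gives
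\[
\Pr[X,X^*\in S']\leq2\zeta\Pr[X\in S']\leq\frac{\eta_0}{4|K|},
\qquad\text{and so}\qquad
\Pr[X\in S\setminus S']\geq\frac{\eta_0}{8|K|}.
\]
From now on, let $K'$ be uniform among the subspaces of codimension at most $r'$. Then the $K'$-fibre of $(U,X)$ is good with probability at least some $\kappa'>0$ that does not depend on $n$.

\emph{Stage 3: a strategy for an auxiliary game.}
Let $\beta=n^{-2/3}$. Obtain $W$ from $U$ by replacing each equation, independently with probability $\beta$, by a uniformly random one of its variables. Let $\varpi\colon\hat A_U\to\hat A_W$ extend the projection. Choose $X\in\Aff(W,\cV)$ uniformly, and regard it also as a map on $A_U$. Both players receive $K'$ and $X\bmod K'$. In addition, Alice receives $U$ and Bob receives $W$. They answer in $A_U$ and $A_W$, and win if $\varpi$ maps Alice's answer to Bob's.

We compare the law of $(U,X,\red(W,X))$ in this experiment with the law of $(U,X,\red(U,X))$ for a uniform $X\in\Aff(U,\cV)$. Fix $U$ and a base point of $A_U$. In both experiments, the value of $X$ at that point is uniform and independent of everything else. The pairs formed by $X_i$ and the $i$-th entry of the reduced tuple are independent. If such a pair has law $\mathcal P$ in the uniform experiment, then it has law $(1-\beta)\mathcal P+\beta\mathcal P'$ in the new one, where $\mathcal P'$ is its law given that $U_i$ is replaced.

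Each pair in the support of $\mathcal P'$ has probability $1/(3|\cV|)$ under $\mathcal P'$, and at least $1/(3|\cV|^2)$ under $\mathcal P$. So $\mathcal P'\leq|\cV|\,\mathcal P$. The $\chi^2$-divergence between the two experiments is therefore at most $(1+\beta^2|\cV|)^n-1$. This tends to $0$, and hence so does their total variation distance.

For each good fibre, fix an odd $Y$ with a large coefficient. Define $\Theta(U,K',X)$ to be $0$ on fibres that are not good. On a good fibre, let it be the character $\chi_Y$, signed so that $f_U\Theta$ has mean at least $\kappa$ on the fibre. In the uniform experiment, $\E[f_U(X)\Theta]\geq\kappa\kappa'$. By the comparison, $\E[f_W(X)\Theta]\geq\kappa\kappa'/2$ in the new experiment, for large $n$.

Given the inputs of both players, $X$ is uniform on a coset of $\Aff(W,K')$ known to Bob. If Alice's fibre is good, then $\Theta$ restricts on this coset to $\pm\chi_{\varpi Y}$. Let Bob choose $Y'\in\Hom(K',\hat A_W)$ with probability at least the square of the corresponding Fourier coefficient of $f_W$ on his coset. This is possible by Parseval's identity. By Cauchy--Schwarz, with probability at least $(\kappa\kappa'/2)^2$, Alice's fibre is good and $Y'=\varpi Y$.

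Fix an ordering of $K'$. Alice answers $Yb$ for the first $b$ with $\iota(Yb)=1$, and Bob applies the same rule to $Y'$. When a rule does not apply, the answer is arbitrary. Since $\varpi$ preserves $\iota$, they win with probability at least $(\kappa\kappa'/2)^2$.

\emph{Stage 4: the auxiliary game has small value.}
Call $i$ \emph{clean} if $U_i$ is replaced and $X_i\equiv0\pmod{K'}$. Given $K'$, these events are independent, and each has probability at least $\beta/|\cV|$. Condition on $K'$, on the set $I$ of clean indices, on $(U_i,W_i)$ for $i\notin I$, and on $X\bmod K'$, which is a function of the blocks outside $I$. The pairs $(U_i,W_i)$ with $i\in I$ are still independent uniform question pairs of $\Psi$. Each player's input is determined by the conditioning and by that player's side of these pairs. The winning probability is therefore at most
\[
\E\,2^{-\gamma|I|}\leq\bigl(1-(1-2^{-\gamma})\beta/|\cV|\bigr)^n.
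\]
This tends to $0$, because $\beta n\to\infty$. For large $n$, it contradicts Stage~3. This completes the proof of Theorem~\ref{thm:game}.\qed

\section{The circle code}\label{sec:circle}

\subsection{Creating slack}

A uniform nonzero multiple of $1/k$ is a step with least eigenvalue $-1/(k-1)$, but it leaves no slack. Pushing the extreme steps inwards by a fixed small amount would create eigenvalues well below $-1/(k-1)$ at high frequencies. We avoid this by spreading the push over many scales.

\begin{lemma}\label{lem:kernel}
Let $J\geq2$ and $L=2^{J+2}k$. There is a symmetric distribution $\sigma$ on $\Omega$, supported in $[\frac1k+\frac1L,\,1-\frac1k-\frac1L]$, such that the eigenvalues of convolution with $\sigma$ on nonconstant characters lie in $[-\frac1{k-1}-\frac{27}J,\,1)$.
\end{lemma}

\begin{proof}
Choose $j$ uniformly from $\{0,\dots,J-1\}$, then $i$ uniformly from $\{2^j,\dots,2^{j+1}-1\}$, and put $u=i/L$. Thus $1/L\leq u<1/(4k)$. Independently choose $l\in[k-1]$ uniformly. Take the step $l/k+u$ if $l<k-1$, and $l/k-u$ if $l=k-1$. Finally, multiply the step by a uniform sign. The resulting law $\sigma$ has the stated support. The support contains two points at distance $1/L$, so all nontrivial eigenvalues are smaller than $1$.

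Write $e(x)=\exp(2\pi\mathrm ix)$. Fix an integer $m$ with $0<|m|\leq L/2$, and put $a_j=2^j|m|/L$. The mean of $e(mu)$ given $j$ is within $4\pi a_j$ of $1$. By summing a geometric series, it also has modulus at most $1/(2a_j)$. Use the first bound when $a_j\leq1$ and the second otherwise. Since the $a_j$ double, $\E\,e(\pm mu)$ is within $(8\pi+1)/J<27/J$ of the real number $b=|\{j:a_j\leq1\}|/J\in[0,1]$. The eigenvalue at $m$ is therefore within $27/J$ of $b\cdot\E\cos(2\pi ml/k)$. The last mean is either $1$ or $-1/(k-1)$.
\end{proof}

\subsection{Soundness}

Our operator may have eigenvalues close to $+1$, so we cannot use the bound of Dinur, Mossel, and Regev~\cite{DMR}, which depends on the spectral radius. The following variant of their argument shows that only the negative eigenvalues matter.

\begin{lemma}\label{lem:stable}
Let $\rho\in(0,1)$, and let $T$ be a symmetric Markov operator on $\Omega$ whose eigenvalues on the orthogonal complement of the constants lie in $[-\rho,1)$. For every $\xi\in(0,1)$ there are $d$ and $\tau>0$ such that
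\[
\langle f,T^{\otimes K}f\rangle\geq\Gamma_\rho(\E f)-\xi
\]
for every finite set $K$ and every $f\colon\Omega^K\to[0,1]$ with $\max_b\Inf_b^{\leq d}(f)\leq\tau$.
\end{lemma}

\begin{proof}
Expand $f$ using a real orthonormal eigenbasis of $T$. Let $\lambda<1$ bound the absolute values of the nontrivial eigenvalues. Multiplying the degree-$j$ part of $f$ by $(1-\beta)^j$ changes the inner product by at most $\sup_j\lambda^j(1-(1-\beta)^{2j})$. Fix $\beta$ so that this is at most $\xi/2$.

Now replace the eigenfunctions by Gaussians, obtaining a polynomial $f_1$. Replace $T^{\otimes K}$ by the Gaussian noise operator $\tilde T$ whose correlation in each variable is the corresponding eigenvalue $\lambda_i$. This preserves the mean, the norm, and the inner product. By Theorem~\ref{thm:MOO}, for suitable $d$ and $\tau$, the truncation $f_2$ of $f_1$ to $[0,1]$ satisfies $\|f_1-f_2\|_2\leq\xi/8$. As $\Gamma_\rho$ is $2$-Lipschitz, it suffices to prove that $\langle f_2,\tilde Tf_2\rangle\geq\Gamma_\rho(\E f_2)$.

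Write $\tilde T=T_1T_2T_1$ as follows. On variables with $\lambda_i\geq0$, the operators $T_1$ and $T_2$ have correlations $\sqrt{\lambda_i}$ and $1$. On the other variables, they have correlations $\sqrt{|\lambda_i|/\rho}$ and $-\rho$. The function $T_1f_2$ is $[0,1]$-valued and has mean $\E f_2$. Fix the variables of the first kind, and apply Theorem~\ref{thm:Borell} to $T_1f_2$ as a function of the others. Then average, using the convexity of $\Gamma_\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:circle}]
We may assume that $\xi<1$. Choose $J$ so large that $\rho=\frac1{k-1}+\frac{27}J$ is smaller than $1$ and $|\Gamma_\rho-\Gamma|\leq\xi/3$ everywhere. Take $L,\sigma$ from Lemma~\ref{lem:kernel}, and let $T$ be convolution with $\sigma$. Take $d,\tau$ from Lemma~\ref{lem:stable} with error $\xi/3$, and put $\delta=\xi\tau^2/(12d)$.

We use the standard decoding of~\cite{KKMO}. Let $F_q(x)$ be the indicator of $(q,x)\in S$, and put $f_z(x_0)=\E[F_q(x_0(\cdot+s))\mid z]$. The probability that we must bound is $\E_z\langle f_z,T^{\otimes K}f_z\rangle$, and $\E_z\E f_z=\pi(S)$.

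Call $z$ \emph{influential} if $\Inf_b^{\leq d}(f_z)>\tau$ for some $b$, and label it by such a $b$. By convexity, $\Inf_{b+s}^{\leq d}(F_q)\geq\tau/2$ with probability at least $\tau/2$ over the constraints at $z$. At most $2d/\tau$ coordinates of $F_q$ have influence at least $\tau/2$. Label $q$ by a uniformly random one, if there is any. This shows that $\sat(\Phi)\geq\Pr[z\text{ is influential}]\cdot\tau^2/(4d)$. So $z$ is influential with probability at most $\xi/3$. Applying Lemma~\ref{lem:stable} to the other $z$, and then Jensen's inequality, we get
\[
\E_z\langle f_z,T^{\otimes K}f_z\rangle\geq\Gamma_\rho(\pi(S))-2\xi/3\geq\Gamma(\pi(S))-\xi.\qedhere
\]
\end{proof}

\section{Sparsification}\label{sec:sparse}

\begin{proof}[Proof of Lemma~\ref{lem:bad}]
For each subspace $D$ of dimension at most $h$, fix a list of length $2^h$ containing all its elements. A trace is then specified by $y_0$ and by $2n$ positions in lists. Fix these data, together with a set of $\lceil n/L\rceil$ steps. There are at most $|\cV|\cdot4^{hn}\cdot4^n$ choices.

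Reveal the constraints of the walk in order. The word $x$ at an endpoint of a random edge is independent of the two constraints of that edge. So the law of the next constraint, given the past, is its law given the current variable. By Theorem~\ref{thm:game}(ii), $D_i$ is therefore independent of the past, and the past determines $y_{i-1}$. If $C$ is constant on $y_{i-1}+D_i$, then $C(y_i)=C(y_{i-1})+s_i$. By Theorem~\ref{thm:game}(iii), this equality fails at all the chosen steps with probability at most $\epsilon^{n/L}$. A union bound concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Take $b_k$ from Lemma~\ref{lem:estimates}(iii), and discard the types of measure zero. Let $N$ be large and such that all the numbers $\pi(\omega)N$ are integers. Take $\pi(\omega)N$ vertices of each type $\omega$. Independently $tN$ times, draw an edge of $\cG(\Phi,\sigma)$ and join uniformly random vertices of its two types. This gives a labelled multigraph on $N$ vertices.

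\emph{Independent sets.}
We show that, with probability tending to $1$, every set of at least $\mu N$ vertices spans an edge or a loop. Put $\mu_j=\mu/((j+1)(j+2))$ for $j\geq0$, so that $\sum_j\mu_j=\mu$. Given such a set $I$, let $S_j$ consist of the types of which $I$ contains a fraction in $(2^{-j-1},2^{-j}]$. For some $j$, at least $\mu_jN$ vertices of $I$ have type in $S_j$. Then $\pi(S_j)\geq2^j\mu_j\geq\mu/3$.

There are finitely many pairs $(j,S)$ with $\pi(S)\geq2^j\mu_j$, independently of $N$. Fix one, and put $m=\pi(S)$. Consider the vertex sets that contain a fraction in $(2^{-j-1},2^{-j}]$ of each type in $S$, and nothing else. Their number is at most
\[
(e2^j)^{2^{-j}mN}\leq\exp\bigl((j+1)2^{-j}mN\bigr).
\]
Each sampled edge falls inside a given such set with probability at least $4^{-j-1}\Gamma(m)/2$. By Lemma~\ref{lem:estimates}(iii), the set spans no edge with probability at most
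\[
\exp\bigl(-t\psi(m)\,4^{-j}mN/8\bigr)\leq\exp\bigl(-2(j+1)2^{-j}mN\bigr).
\]
A union bound proves the assertion.

\emph{Bad paths and short cycles.}
There are at most $(2tN)^n$ sequences of $n$ distinct oriented sampled edges. Two endpoints of type $\omega$ coincide with probability $1/(\pi(\omega)N)$. So a given sequence forms a bad path with probability at most $N^{-(n-1)}$ times the probability that the stationary walk is bad. The expected number of bad paths of length $n$ is thus at most $N/100$. With probability at least $9/10$, there are at most $N/10$ of them. Similarly, the expected number of cycles of length $j$, with loops and double edges included, is at most $(2t/\min_\omega\pi(\omega))^j$. This does not depend on $N$.

\emph{Deletion.}
For large $N$, some outcome has the property of the first step, at most $N/10$ bad paths, and at most $N/10$ cycles of length at most $\max\{g,2\}$. Delete one vertex from each of these paths and cycles. Delete also the vertices of degree larger than $8t$, of which there are at most $N/4$. The remaining induced subgraph $G$ is simple, has at least $N/2$ vertices, and satisfies $\alpha(G)<\mu N$.
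\end{proof}

\section{Repair and rounding}\label{sec:repair}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Let $\Lambda=\frac12-\frac1k$. For an oriented edge $(u,v)$, let $\omega(u,v)\in[-\frac12,\frac12]$ represent $\varphi(v)-\varphi(u)-\frac12$ modulo $1$. Break ties using a fixed ordering of the vertices, so that $\omega(v,u)=-\omega(u,v)$. On an $\eta$-safe edge, $|\omega|\leq\Lambda-\eta$.

Define the \emph{excess} of a path as the sum of $\omega-\Lambda$ over its oriented edges. Let $m(v)\geq0$ be the largest excess of a path of length at most $n$ starting at $v$, where the path of length $0$ is allowed. Partition $\R/\Z$ into $k$ half-open arcs of length $1/k$. Let $\col_\varphi(v)$ be the index of the arc containing $\varphi(v)+m(v)$.

Let $vw$ be as in the statement. A path of length $n$ from $w$ with $j<\eta n$ unsafe edges has excess at most $j/k-(n-j)\eta<0$. Hence $m(w)$ is attained by a path of length less than $n$. We claim that
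\begin{equation}\label{eq:potential}
\omega(v,w)+m(w)-m(v)\leq\Lambda.
\end{equation}
If the path does not begin with the edge $wv$, then it avoids $v$, because the girth exceeds $n$. Prepending $v$ gives $m(v)\geq\omega(v,w)-\Lambda+m(w)$. If the path does begin with $wv$, then $m(w)\leq\omega(w,v)-\Lambda+m(v)$, and the left-hand side of~\eqref{eq:potential} is at most $-\Lambda$. This proves the claim.

Exchanging $v$ and $w$, we obtain $|\omega(v,w)+m(w)-m(v)|\leq\Lambda$. So $\varphi(w)+m(w)$ and $\varphi(v)+m(v)$ differ, modulo $1$, by an element of $[\frac1k,1-\frac1k]$. They therefore lie in different arcs.
\end{proof}

For completeness, we finish with the known upper bound~\cite{MR,KMS,HNZ}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $Q$ be a quantum $k$-colouring in dimension $p$, and let $e_1,\dots,e_k$ be real unit vectors with pairwise inner products $-1/(k-1)$. Give the real space of Hermitian matrices the trace inner product, and put $\xi_v=p^{-1/2}\sum_aQ_{v,a}\otimes e_a$. These are unit vectors, and $\langle\xi_u,\xi_v\rangle=-1/(k-1)$ for every edge $uv$.

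Choose $m$ with $\psi(m)=1/(2\Delta)$, and let $Z$ be a standard Gaussian vector. Select the vertices $v$ with $\langle Z,\xi_v\rangle\leq\ncdf^{-1}(m)$, and keep those that have no selected neighbour. This random independent set contains each vertex with probability at least $m-\Delta\Gamma(m)=m/2$. By~\eqref{eq:inverse}, $\chi_f(G)\leq2/m\asymp\mathsf B_k(\Delta)$.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{KKMO07}\small
\bibitem[Bel64]{Bell} J.~S. Bell. On the Einstein Podolsky Rosen paradox. \emph{Physics} 1, 1964.
\bibitem[Bor85]{Borell} C. Borell. Geometric bounds on the Ornstein--Uhlenbeck velocity process. \emph{Z. Wahrsch. Verw. Gebiete} 70, 1985.
\bibitem[BCT99]{BCT} G. Brassard, R. Cleve, and A. Tapp. Cost of exactly simulating quantum entanglement with classical communication. \emph{Phys. Rev. Lett.} 83, 1999.
\bibitem[CMN+07]{CMNSW} P.~J. Cameron, A. Montanaro, M.~W. Newman, S. Severini, and A. Winter. On the quantum chromatic number of a graph. \emph{Electron. J. Combin.} 14, 2007.
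\bibitem[Cia26]{Ciardo} L. Ciardo. On the quantum chromatic gap. \emph{SODA}, 2026.
\bibitem[CM26]{CM} L. Ciardo and A. Mottet. On the quantum chromatic gap II. arXiv:2610.40571, 2026.
\bibitem[DMR09]{DMR} I. Dinur, E. Mossel, and O. Regev. Conditional hardness for approximate coloring. \emph{SIAM J. Comput.} 39, 2009.
\bibitem[EKL23]{EKL} D. Ellis, G. Kindler, and N. Lifshitz. An analogue of Bonami's lemma for functions on spaces of linear maps, and 2-2 games. \emph{STOC}, 2023. arXiv:2209.04243.
\bibitem[Erd59]{Erdos} P. Erd\H{o}s. Graph theory and probability. \emph{Canad. J. Math.} 11, 1959.
\bibitem[FMW26]{FMW} Y. Fei, D. Minzer, and S. Wang. On the hardness of 4-to-1 games with perfect completeness. arXiv:2610.12378, 2026.
\bibitem[FLS04]{FLS} U. Feige, M. Langberg, and G. Schechtman. Graphs with tiny vector chromatic numbers and huge chromatic numbers. \emph{SIAM J. Comput.} 33, 2004.
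\bibitem[HNZ02]{HNZ} E. Halperin, R. Nathaniel, and U. Zwick. Coloring $k$-colorable graphs using relatively small palettes. \emph{J. Algorithms} 45, 2002.
\bibitem[KMS98]{KMS} D. Karger, R. Motwani, and M. Sudan. Approximate graph coloring by semidefinite programming. \emph{J. ACM} 45, 1998.
\bibitem[KRT10]{KRT} J. Kempe, O. Regev, and B. Toner. Unique games with entangled provers are easy. \emph{SIAM J. Comput.} 39, 2010.
\bibitem[KKMO07]{KKMO} S. Khot, G. Kindler, E. Mossel, and R. O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? \emph{SIAM J. Comput.} 37, 2007.
\bibitem[KMS23]{KhMS} S. Khot, D. Minzer, and M. Safra. Pseudorandom sets in Grassmann graph have near-perfect expansion. \emph{Ann. of Math.} 198, 2023.
\bibitem[KS13]{KS} S. Khot and M. Safra. A two-prover one-round game with strong soundness. \emph{Theory Comput.} 9, 2013.
\bibitem[KV15]{KV} S. Khot and N. Vishnoi. The Unique Games Conjecture, integrality gap for cut problems and embeddability of negative-type metrics into $\ell_1$. \emph{J. ACM} 62, 2015.
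\bibitem[Lal26]{Lalonde} O. Lalonde. Quantum colorings of spheres. arXiv:2606.10872, 2026.
\bibitem[MR16]{MR} L. Man\v{c}inska and D.~E. Roberson. Quantum homomorphisms. \emph{J. Combin. Theory Ser. B} 118, 2016.
\bibitem[Min62]{Minty} G.~J. Minty. A theorem on $n$-coloring the points of a linear graph. \emph{Amer. Math. Monthly} 69, 1962.
\bibitem[MOO10]{MOO} E. Mossel, R. O'Donnell, and K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171, 2010.
\bibitem[Ope26a]{UGC} OpenAI. The Unique Games Theorem. Preprint, github.com/openai/math, 2026.
\bibitem[Ope26b]{ThreeCol} OpenAI. Hardness of finding large independent sets in three-colorable graphs. Preprint, github.com/openai/math, 2026.
\bibitem[Raz98]{Raz} R. Raz. A parallel repetition theorem. \emph{SIAM J. Comput.} 27, 1998.
\end{thebibliography}

\end{document}
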